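# Triangular Totally Nonsingular Matrices with Small Integer Entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangular matrix is totally nonsingular if its only vanishing minors are those forced by its shape. Such matrices generate tree codes of optimal distance, and the known integer examples have exponentially large entries. We prove a conjecture, recorded by Pudlák, that random entries of polynomial size suffice. For an $n\times n$ triangular matrix with entries uniform in $\{-m,\dots,m\}$, the threshold is $m=n^2$, up to a factor of $(\log n)^2$. We also show that infinite tree codes over the integers attain the Singleton bound in every window with coefficients bounded in terms of the rate alone, and we determine this bound up to logarithmic factors. Both results follow from one estimate for random matrices of staircase shape, proved by exchanging columns along the Gale order.

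## 1. Introduction

A **staircase matrix** with **heights** $t_1\le\dots\le t_h$ is a $d\times h$ matrix whose $(i,j)$ entry is zero whenever $i>t_j$, where $1\le t_j\le d$. The remaining entries are called **free**. An upper triangular matrix is a square staircase matrix with $t_j=j$. The submatrix with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ is **admissible** if
$$i_a\le t_{j_a}\qquad\text{for all } 1\le a\le r. \tag{1.1}$$
If (1.1) fails at $a$, then the first $a$ columns of the submatrix are supported on its first $a-1$ rows. Hence only admissible submatrices can be nonsingular.

**Definition 1.1.** [P1] An upper triangular matrix is **triangular totally nonsingular** if all of its admissible submatrices are nonsingular.

Pudlák [P1], who works with the transposes, showed that these matrices correspond to linear tree codes of rate $1/2$ with the largest possible distance. In the theory of convolutional codes they are called superregular [GRS]. The standard integer example is the Pascal matrix, whose admissible minors are positive by a theorem of Gessel and Viennot [GV]. It underlies the tree codes of Cohen, Haeupler and Schulman [CHS, BH], where the exponential growth of its entries determines the alphabet size. Asymptotically good tree codes have recently been constructed explicitly [DO, W]. To our knowledge, however, no subexponential bound on the entries of a triangular totally nonsingular integer matrix has appeared, even a nonconstructive one.

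More is known when no zeros are prescribed. Karingula and Lovett [KL] proved that a $d\times d$ matrix with independent entries uniform in $\{-m,\dots,m\}$ is singular with probability at most $m^{-cd}$. Vempala, Wang and Woodruff [VWW] had obtained such a bound for a different distribution. A union bound then shows that a random matrix with polynomially large entries has no vanishing minors. The triangular analogue is recorded as a conjecture in [P2], and we understand it to originate with Karingula and Lovett. We state it for their distribution.

**Conjecture 1.2.** [P2] If $m$ is at least a sufficiently large polynomial in $n$, then an $n\times n$ triangular matrix with independent free entries uniform in $\{-m,\dots,m\}$ is triangular totally nonsingular with high probability.

We prove this for every staircase shape, with the correct power of $n$. Throughout, logarithms are to base $2$, and $c,C$ denote positive absolute constants.

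**Theorem 1.3.** *Let $A$ be an $n\times n$ staircase matrix whose free entries are independent, each uniform on an interval of at least $N\ge2$ consecutive integers. Then*
$$\mathbb P(A\text{ has a singular admissible submatrix})\le 30000\,\frac{n^2(\log N)^2}{N}.$$

**Corollary 1.4.** *Conjecture 1.2 holds. As $n\to\infty$, the probability that the matrix is triangular totally nonsingular tends to $1$ if $m/(n\log n)^2\to\infty$, and tends to $0$ if $m/n^2\to0$.*

A different distribution saves one logarithm. Let $m(n)$ be the least $m$ for which some $n\times n$ triangular totally nonsingular matrix has all its entries in $\{-m,\dots,m\}$.

**Theorem 1.5.** *For $n\ge2$, we have $c\,n/(\log n)^2\le m(n)\le C\,n^2\log n$.*

A triangular matrix gives a code in systematic form. If that form is not required, the coefficients need not grow with the length at all.

**Definition 1.6.** Let $1\le k<n$. An **integer tree code** with parameters $(k,n)$ is a family of $k\times n$ integer matrices $G_{s,t}$, indexed by $1\le s\le t<\infty$. It sends a sequence of row vectors $x_1,x_2,\ldots\in\mathbb Q^k$ to the sequence $y_t=\sum_{s\le t}x_sG_{s,t}$. The code is **MDS** if, whenever $x_s$ is the first nonzero input, the vector $(y_s,\dots,y_{s+u-1})$ has fewer than $ku$ zero coordinates for every $u\ge1$.

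This is the Singleton bound for each window. Indeed, if every $G_{t,t}$ has rank $k$, one can force $k-1$ zeros at time $s$ and $k$ zeros at each later time. Let $m(k,n)$ be the least $m$ for which an MDS integer tree code with parameters $(k,n)$ has all its coefficients in $\{-m,\dots,m\}$.

**Theorem 1.7.** *Let $1\le k<n$ and $\rho=n/k$. Then $m(k,n)$ is finite, and*
$$\frac{c\,\rho}{(\log 2\rho)^2}\le m(k,n)\le C\rho\log 2\rho .$$

For block codes, which correspond to the single matrix $G_{1,1}$, Karingula and Lovett proved the upper bound $(C\rho)^C$ [KL, Thm. 1.3].

The obstacle to a union bound is that staircase matrices are singular too often. For example, take heights $2,3,\dots,d,d$ and entries uniform in $\{-m,\dots,m\}$. The first column vanishes with probability $(2m+1)^{-2}$, however large $d$ is. We therefore count only singularities that involve both ends of the matrix.

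**Definition 1.8.** A $d\times h$ staircase matrix over $\mathbb Q$ is **critical** if

1. its columns span a hyperplane of $\mathbb Q^d$ that does not contain $e_1=(1,0,\dots,0)^T$, and
2. some column of height $d$ lies in the span of the other columns.

For example, consider the following singular matrices with heights $2,3,3$:
$$\begin{pmatrix}1&0&1\\1&1&2\\0&1&1\end{pmatrix},\qquad \begin{pmatrix}0&1&0\\0&1&1\\0&0&1\end{pmatrix}.$$
In both, the columns span the hyperplane orthogonal to $(1,-1,1)$. The first is critical. The second is not, since its only redundant column has height $2$.

**Definition 1.9.** Let $A$ be a random staircase matrix with $d$ rows and independent integer free entries, and let $Q$ be a power of $2$. A **$Q$-envelope** for $A$ is an integer random variable $Y$ with real characteristic function $\psi$ such that

1. $|\varphi|\le\psi$ for the characteristic function $\varphi$ of every free entry, and
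2. $\big(Q\cdot\mathbb P(Y\in Q\mathbb Z)\big)^d\le2$.

**Theorem 1.10. (The Critical Bound)** *If a random $d\times h$ staircase matrix $A$ has a $Q$-envelope, then*
$$\mathbb P(A\text{ is critical})\le\left(\frac{544\log 2Q}{Q}\right)^{h}.$$

The proof builds on the swapping method of Kahn, Komlós and Szemerédi [KKS], developed further in [TV, BVW, VWW]. That method replaces some columns by auxiliary vectors that are more likely to lie in a given hyperplane. We draw each auxiliary vector from a sublattice determined by the earlier vectors, and we match auxiliary vectors to the columns they replace in Gale order. The first change yields the optimal power of $Q$. The second accommodates the staircase.

Section 2 collects notation and standard tools. The Critical Bound is proved in Section 3. In Section 4 we construct two envelopes and deduce the results on triangular matrices. Section 5 treats tree codes.

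## 2. Background

Write $[n]=\{1,\dots,n\}$. For multisets $S=\{s_1\le\dots\le s_r\}$ and $T=\{t_1\le\dots\le t_r\}$ of integers, the **Gale order** [G] is defined by $S\trianglelefteq T$ if $s_i\le t_i$ for all $i$. Equivalently, for every $v$, the multiset $S$ has at least as many elements $\le v$ as $T$ does. Condition (1.1) says that the row indices lie below the column heights in this order.

For $0\le t\le d$, we identify $\mathbb Z^t$ with the vectors in $\mathbb Z^d$ supported on the first $t$ coordinates. A subgroup $U\subseteq\mathbb Z^d$ is **saturated** if it contains every integer vector in its rational span. To **adjoin** a vector $y$ to $U$ is to replace $U$ by the smallest saturated subgroup containing $U$ and $y$. If $U\subseteq\Lambda$ are saturated, then $\Lambda/U$ is free. So for every positive integer $M$,
$$[\Lambda:U+M\Lambda]=M^{\operatorname{rank}\Lambda-\operatorname{rank}U}. \tag{2.1}$$

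The characteristic function of an integer random variable $Y$ is $\psi(\theta)=\mathbb E\,e^{2\pi i\theta Y}$, for $\theta\in\mathbb R/\mathbb Z$. Let $P_t$ be the law on $\mathbb Z^t$ of $t$ independent copies of $Y$. We use the following standard consequences of Fourier inversion.

**Lemma 2.1.** *Suppose $\psi\ge0$, and let $\Gamma$ be a subgroup of $\mathbb Z^t$, where $t\ge1$.*

1. *Every coset satisfies $P_t(x+\Gamma)\le P_t(\Gamma)$. Hence $P_t(\Gamma)\le[\Gamma:\Gamma']\,P_t(\Gamma')$ for each subgroup $\Gamma'$ of finite index in $\Gamma$.*
2. *We have $P_t(\Gamma)\le P_{t-1}(\Gamma\cap\mathbb Z^{t-1})$.*
3. *If $X\in\mathbb Z^t$ has independent coordinates whose characteristic functions are bounded by $\psi$ in absolute value, then $\mathbb P(X\in\Gamma)\le P_t(\Gamma)$.*

*Proof.* Let $\Gamma^\perp\subseteq(\mathbb R/\mathbb Z)^t$ be the annihilator of $\Gamma$, with its Haar probability measure. If $X$ has independent coordinates with characteristic functions $\varphi_j$, then
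$$\mathbb P(X\in x+\Gamma)=\int_{\Gamma^\perp}e^{-2\pi i\,\theta\cdot x}\prod_{j=1}^t\varphi_j(\theta_j)\,d\theta .$$
Taking absolute values inside the integral gives (1) and (3). For (2), condition on the last coordinate. The corresponding slice of $\Gamma$ is empty or a coset of $\Gamma\cap\mathbb Z^{t-1}$, so (1) applies. ∎

We also need the Lovász Local Lemma, which Schulman [S] used to obtain infinite tree codes over finite alphabets.

**Lemma 2.2.** [AS, Lem. 5.1.1] *Let $(B_i)$ be a finite family of events. Suppose each $B_i$ is mutually independent of the events $B_j$ with $j\notin D_i\cup\{i\}$. If there are numbers $z_i\in[0,1)$ such that $\mathbb P(B_i)\le z_i\prod_{j\in D_i}(1-z_j)$ for all $i$, then with positive probability no $B_i$ occurs.*

## 3. Proof of the Critical Bound

Fix a $Q$-envelope $Y$ for $A$, and put $\beta=\mathbb P(Y=0)$ and $K=\log 2Q$. Thus $K$ is the number of divisors of $Q$. We have $\beta=\int\psi>0$, and Definition 1.9 gives $\beta\le2/Q$. If $M$ divides $Q$, then Lemma 2.1(1) gives $1\le M\,\mathbb P(Y\in M\mathbb Z)\le Q\,\mathbb P(Y\in Q\mathbb Z)$. Therefore
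$$P_t(M\mathbb Z^t)\le2M^{-t}\qquad\text{for } M\mid Q \text{ and } t\le d. \tag{3.1}$$

Let $\mathcal H$ be the set of hyperplanes of $\mathbb Q^d$ that do not contain $e_1$. For $H\in\mathcal H$, define
$$\Lambda_t=H\cap\mathbb Z^t,\qquad b_t=b_t(H)=P_t(\Lambda_t).$$
Since $e_1\notin H$, the saturated group $\Lambda_t$ has rank $t-1$ for every $t\ge1$. By Lemma 2.1,
$$1=b_0\ge\beta=b_1\ge\dots\ge b_d>0,\qquad\text{and}\qquad \mathbb P(X\in H)\le b_t \tag{3.2}$$
for each column $X$ of $A$ of height $t$.

Let $t\in[d]$ and let $U\subseteq\Lambda_t$ be saturated. Call a divisor $M$ of $Q$ **useful** for $(U,t)$ if
$$P_t(U+M\Lambda_t)\ge2P_t(U).$$
Conditioning on $U+M\mathbb Z^t$ with $M$ useful raises the chance of finding a new vector of $H$ by a factor of order $M$. A divisor that is not useful limits how much the probability of $U$ can grow.

**Lemma 3.1. (The Doubling Rule)** *Let $H$, $t$ and $U$ be as above.*

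1. *If $M$ is useful for $(U,t)$, then*
$$P_t\big((U+M\Lambda_t)\setminus U\big)\ge\frac{Mb_t}{4}\,P_t(U+M\mathbb Z^t).$$
2. *If $2M$ divides $Q$ and is not useful for $(U,t)$, then $P_t(U')\le4M\,P_t(U)$ whenever $U'$ is obtained by adjoining to $U$ a vector of $\Lambda_t\setminus U$.*

*Proof.* Let $u$ be the rank of $U$. By (2.1) and Lemma 2.1(1),
$$P_t(U+M\Lambda_t)\ge M^{u+1-t}\,b_t .$$
When $M$ is useful, at least half of this mass lies outside $U$. The group $U+M\mathbb Z^t$ is a union of $M^u$ cosets of $M\mathbb Z^t$, so its mass is at most $2M^{u-t}$ by (3.1) and Lemma 2.1(1). This proves (1).

For (2), the group $U+2MU'$ has index $2M$ in $U'$ and lies in $U+2M\Lambda_t$. Hence $P_t(U')\le2M\,P_t(U+2M\Lambda_t)\le4M\,P_t(U)$. ∎

Now fix $d-1$ columns of $A$, and relabel them $X_1,\dots,X_{d-1}$, with heights $t_1\le\dots\le t_{d-1}$. When they form a basis of some $H\in\mathcal H$, run the following random procedure.

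**The Swapping Procedure.** Start with $U=0$. For $t=1,\dots,d$, perform round $t$, which has two parts.

1. As long as $1$ is useful for $(U,t)$, let $M$ be the largest useful divisor of $Q$. Draw a vector from $P_t$ conditioned on $(U+M\Lambda_t)\setminus U$, and adjoin it to $U$. We call this a **draw** with label $(t,M)$.
2. Go through the columns $X_j$ of height $t$ in order. If $X_j\in U$, **discard** it. Otherwise adjoin it to $U$.

Each draw increases the rank of $U$, so the procedure stops. During round $t$ we have $U\subseteq\Lambda_t$, and at the end $U$ spans $H$. The **record** $\omega$ of a run consists of the labels $(s_1,M_1),\dots,(s_r,M_r)$ of its draws, in order, together with the set $R\subseteq[d-1]$ of indices of discarded columns.

**Lemma 3.2.** *The record of every run with hyperplane $H$ satisfies*

1. *$|R|=r$ and $\{s_1,\dots,s_r\}\trianglelefteq\{t_j: j\in R\}$, and*
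2. *$b_d(H)\le(4/Q)^d\prod_{i=1}^r(4M_i)$.*

*Proof.* After round $t$, the rank of $U$ equals the number of draws so far plus the number of columns adjoined so far. Also, $U$ contains every $X_j$ of height at most $t$, and these columns are linearly independent. So the number of columns discarded so far is at most the number of draws so far. Equality holds for $t=d$, because $U$ then has rank $d-1$. This proves (1).

For (2), let $\Pi_t$ be the product of $4M$ over the draws of round $t$. It suffices to show that
$$b_t\le\frac4Q\,\Pi_t\,b_{t-1}.$$
If some draw of round $t$ has $M=Q$, this follows from $b_t\le b_{t-1}$. Otherwise Lemma 3.1(2) applies to each draw of the round. Let $U^-$ and $U^+$ be the values of $U$ before and after the first part of the round. The divisor $1$ is not useful for $(U^+,t)$, and $U^-\subseteq\Lambda_{t-1}$. Therefore
$$b_t\le2P_t(U^+)\le2\,\Pi_t\,P_t(U^-)\le2\,\Pi_t\,\beta\,b_{t-1}.$$
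Since $\beta\le2/Q$, the claim follows. ∎

A record can be followed without knowing $H$. Given $\omega$, define the **blind procedure** as follows. Start with $U=0$. In round $t$, for each label $(s_i,M_i)$ with $s_i=t$ in order, draw a vector from $P_t$ conditioned on $U+M_i\mathbb Z^t$ and adjoin it to $U$. Then adjoin the random columns $X_j$ with $t_j=t$ and $j\notin R$.

Let $\pi_\omega(H)$ be the probability that the final group spans $H$. The blind procedure depends only on $\omega$, so
$$\sum_{H\in\mathcal H}\pi_\omega(H)\le1. \tag{3.3}$$

**Lemma 3.3.** *Let $p(H,\omega)$ be the probability that $X_1,\dots,X_{d-1}$ form a basis of $H\in\mathcal H$ and the Swapping Procedure has record $\omega$. Then*
$$p(H,\omega)\le\pi_\omega(H)\prod_{i=1}^r\frac4{M_i}.$$

*Proof.* Assume $p(H,\omega)>0$. Consider a run with hyperplane $H$ and record $\omega$, in which the columns take the values $x_j$ and the draws take the values $y_i$. Let $U_i$ be the value of $U$ just before the $i$th draw. The probability of this run is
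$$\prod_{j=1}^{d-1}\mathbb P(X_j=x_j)\ \prod_{i=1}^r\frac{P_{s_i}(y_i)}{P_{s_i}\big((U_i+M_i\Lambda_{s_i})\setminus U_i\big)} .$$
By Lemma 3.1(1), this is at most
$$\left[\prod_{j\notin R}\mathbb P(X_j=x_j)\prod_{i=1}^r\frac{P_{s_i}(y_i)}{P_{s_i}(U_i+M_i\mathbb Z^{s_i})}\right]\cdot\prod_{j\in R}\mathbb P(X_j=x_j)\cdot\prod_{i=1}^r\frac{4}{M_ib_{s_i}} .$$

Discarding a column does not change $U$. So the groups $U_i$ depend only on $\omega$, the draws, and the values $x_j$ with $j\notin R$. The bracket is exactly the probability that the blind procedure produces these draws and values, and together they span $H$.

First sum over the values $x_j\in H$ with $j\in R$. By (3.2) and the Gale inequality in Lemma 3.2(1), the middle factor contributes at most
$$\prod_{j\in R}b_{t_j}\le\prod_{i=1}^rb_{s_i}.$$
This cancels the terms $b_{s_i}$ in the last factor. The sum of the bracket over the remaining values is at most $\pi_\omega(H)$. ∎

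*Proof of Theorem 1.10.* For a record $\omega$ with $r$ draws, Lemmas 3.2(2) and 3.3 give
$$p(H,\omega)\,b_d(H)\le16^r(4/Q)^d\,\pi_\omega(H).$$
To specify such a record, one chooses $R$ in at most $\binom{d-1}{r}$ ways, the weakly increasing sequence $(s_i)$ in at most $\binom{d+r-1}{r}\le4^d$ ways, and the divisors $M_i$ in at most $K^r$ ways. By (3.3),
$$\sum_{H\in\mathcal H}\mathbb P(X_1,\dots,X_{d-1}\text{ span }H)\,b_d(H)\le\Big(\frac{16}{Q}\Big)^d(1+16K)^{d-1}\le\Big(\frac{272K}{Q}\Big)^d. \tag{3.4}$$

Suppose $A$ is critical. Then $h\ge d$, and its column span $H\in\mathcal H$ has a basis of $d-1$ columns that omits some column of height $d$. There are at most $2^h$ choices for this set of columns.

Fix one choice and condition on those columns. The other $h-d+1$ columns are independent and must all lie in $H$. By (3.2), one of them does so with probability at most $b_d(H)$, and each of the rest does so with probability at most $\beta\le2/Q$. Now (3.4) gives
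$$\mathbb P(A\text{ is critical})\le2^h\Big(\frac{272K}{Q}\Big)^d\Big(\frac2Q\Big)^{h-d}\le\Big(\frac{544K}{Q}\Big)^h. \qquad\blacksquare$$

## 4. Envelopes and Triangular Matrices

We begin with a distribution that is its own envelope.

**Example 4.1.** Let $F_Q$ be the difference of two independent variables uniform on $\{0,\dots,Q-1\}$. Its characteristic function is a squared modulus, so it is nonnegative. Moreover $|F_Q|<Q$ and $\mathbb P(F_Q\in Q\mathbb Z)=1/Q$. Hence $F_Q$ is a $Q$-envelope for every staircase matrix whose free entries are independent copies of $F_Q$, whatever the number of rows.

The characteristic function of a uniform variable need not be nonnegative, so a separate envelope is required.

**Lemma 4.2.** *Let $A$ be a staircase matrix with $d$ rows whose free entries are independent, each uniform on an interval of at least $N$ consecutive integers. If $Q\ge2$ is a power of $2$ and $N\ge5dQ\log Q$, then $A$ has a $Q$-envelope.*

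*Proof.* Let $Z$ be a standard normal variable. Given $Z$, let $Y$ be the difference of two independent Poisson variables with mean $N^2Z^2/(8\pi^2)$. Then
$$\psi(\theta)=\mathbb E\exp\Big(-\frac{N^2Z^2}{2\pi^2}\sin^2\pi\theta\Big)=\Big(1+\frac{N^2}{\pi^2}\sin^2\pi\theta\Big)^{-1/2}.$$

A variable uniform on $L\ge N$ consecutive integers has $|\varphi|=|D|$, where $D(\theta)=\sin(\pi L\theta)/(L\sin\pi\theta)$. Parseval's identity on $\mathbb Z/L\mathbb Z$ gives
$$\sum_{j=0}^{L-1}D(\theta+j/L)^2=1.$$
Suppose $L\theta\notin\mathbb Z$. Two of the points $\theta+j/L$ lie within $1/L$ of an integer, and one of these has $j\ne0$. Its term in the sum is at least $\sin^2(\pi L\theta)/\pi^2$. Hence
$$1\ge D(\theta)^2+\frac{\sin^2\pi L\theta}{\pi^2}=D(\theta)^2\Big(1+\frac{L^2}{\pi^2}\sin^2\pi\theta\Big).$$
By continuity, $|\varphi|\le\psi$ everywhere.

For $0<\theta\le1/2$ we have $\sin\pi\theta\ge2\theta$, so $\psi(\theta)\le\pi/(2N\theta)$. Therefore
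$$Q\,\mathbb P(Y\in Q\mathbb Z)=\sum_{j=0}^{Q-1}\psi(j/Q)\le1+\frac{\pi Q}{N}\sum_{j=1}^{Q/2}\frac1j\le1+\frac{\pi Q\log Q}{N}\le1+\frac{\pi}{5d}.$$
The $d$th power of the right side is at most $e^{\pi/5}<2$. ∎

Each admissible submatrix is itself a staircase matrix, with the inherited free entries. Its $a$th column has height at least $a$.

**Lemma 4.3.** *A singular admissible submatrix of least size is critical.*

*Proof.* Let $B$ be such a submatrix, of size $d\times d$. Deleting its first row and first column leaves an admissible submatrix, which is nonsingular or empty. So the columns of $B$ span a hyperplane that projects isomorphically onto the last $d-1$ coordinates. This hyperplane does not contain $e_1$.

Deleting the last row and last column shows in the same way that the first $d-1$ columns are independent. Thus the last column, which has height $d$, lies in their span. ∎

*Proof of Theorem 1.3.* We claim that a given admissible $d\times d$ submatrix is critical with probability at most
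$$\big(5440\,d(\log N)^2/N\big)^d .$$
If $N<10d\log N$, this bound exceeds $1$. Otherwise let $Q$ be the largest power of $2$ not exceeding $N/(5d\log N)$. Then $Q\ge2$, $Q>N/(10d\log N)$ and $\log 2Q\le\log N$. The claim follows from Lemma 4.2 and Theorem 1.10.

Put $z=5440e\,n^2(\log N)^2/N$. We have $\binom nd^2d^d\le(en^2)^d/d!$. So Lemma 4.3 bounds the probability in the theorem by
$$\sum_{d\ge1}\frac{z^d}{d!}=e^z-1.$$
Finally, $\min(1,e^z-1)\le2z$ and $10880e<30000$. ∎

*Proof of Corollary 1.4.* The first limit follows from Theorem 1.3 with $N=2m+1$. For the second, every free entry is an admissible $1\times1$ submatrix. The probability that none is zero equals $(1-\frac1{2m+1})^{n(n+1)/2}$, which tends to $0$ when $m/n^2\to0$. ∎

The lower bounds in Theorems 1.5 and 1.7 come from an averaging argument of the kind used by Konyagin and Sudakov [KS] for matrices without prescribed zeros.

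**Lemma 4.4.** *Let $m$ be a positive integer and $r=\lceil2\log m\rceil+4$. For any list of $\ell\ge1$ vectors in $\{-m,\dots,m\}^r$, some nonzero vector in $\mathbb Z^r$ is orthogonal to at least $\ell/(2rm+2)$ of them.*

*Proof.* Choose $x,x'\in\{0,1\}^r$ independently and uniformly. For each vector $g$ in the list, $x\cdot g$ takes at most $rm+1$ values. So $(x-x')\cdot g=0$ with probability at least $1/(rm+1)$.

Since $r\le2m+3$, we have $2^r\ge16m^2\ge2rm+2$. Hence, with probability at least $1/(2rm+2)$, the vector $x-x'$ is nonzero and orthogonal to $g$. Sum over $g$ and take the best choice of $x-x'$. ∎

*Proof of Theorem 1.5.* Let $Q$ be the least power of $2$ with $Q\ge2000\,n^2\log2Q$, so that $Q\le Cn^2\log n$. Fill the upper triangle with independent copies of $F_Q$. By Example 4.1, Lemma 4.3 and Theorem 1.10, some admissible submatrix is singular with probability at most
$$\sum_{d\ge1}n^{2d}\Big(\frac{544\log2Q}{Q}\Big)^d\le\sum_{d\ge1}(0.272)^d<1 .$$
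This proves the upper bound.

Conversely, suppose a triangular totally nonsingular matrix has entries in $\{-m,\dots,m\}$, and let $r$ be as in Lemma 4.4. If $n\ge r$, restrict to the first $r$ rows and to columns $r,\dots,n$. Any $r$ of these columns form an admissible submatrix, so a nonzero vector is orthogonal to fewer than $r$ of them. Lemma 4.4 gives $n-r+1<r(2rm+2)$.

Thus, whether or not $n\ge r$, we have $n\le r(2rm+3)\le Cm(\log2m)^2$. This implies the lower bound. ∎

## 5. Tree Codes with Bounded Coefficients

Given an integer tree code, let the **window** $W_{s,u}$ be the $ku\times nu$ block upper triangular matrix with blocks $G_{s',t'}$, where $s\le s'\le t'<s+u$. It is a staircase matrix whose $i$th block of $n$ columns has height $ki$.

Call a set of its columns **sparse** if, for every $i$, at most $ki$ of them lie in the first $i$ blocks. By the counting description of Gale order, a set of $ku$ columns gives an admissible $ku\times ku$ submatrix exactly when it is sparse. Call the window **deficient** if one of these submatrices is singular.

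**Lemma 5.1.** *A code with no deficient window is MDS.*

*Proof.* Suppose $x_s$ is the first nonzero input, and $u$ is least such that $(y_s,\dots,y_{s+u-1})$ has at least $ku$ zeros. Choose $ku$ of these zeros. By the minimality of $u$, they form a sparse set of columns of $W_{s,u}$. The nonzero vector $(x_s,\dots,x_{s+u-1})$ annihilates these columns, so the window is deficient. ∎

Lemma 4.3 is not enough here, because bounded coefficients force some small minors to vanish. We need a critical submatrix that extends across a whole window.

**Lemma 5.2.** *Let $W_{s,u}$ be a deficient window with $u$ as small as possible. Then a critical matrix can be obtained from $W_{s,u}$ by selecting $ku$ columns and deleting the first $a-1$ rows, for some $a\in[k]$.*

*Proof.* Put $h=ku$, and let $B$ be a singular admissible $h\times h$ submatrix of $W_{s,u}$.

First, every nonzero row vector $f$ with $fB=0$ has a nonzero entry among its first $k$ coordinates. Otherwise $u\ge2$, and deleting the first $k$ rows and first $k$ columns of $B$ leaves a singular matrix. The $j$th column of $B$ has height at least $j$, so this smaller matrix is an admissible submatrix of $W_{s+1,u-1}$. That contradicts the choice of $u$.

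Second, some column of $B$ of height $h$ lies in the span of the others. Otherwise $u\ge2$, and the columns of $B$ in the first $u-1$ blocks form a linearly dependent sparse set $J$ of columns of $W_{s,u-1}$. Suppose $|J|<k(u-1)$. Take the largest $i\ge0$ such that $J$ has exactly $ki$ columns in the first $i$ blocks. Then $i<u-1$, and $J$ has fewer than $k$ columns in block $i+1$. Adding another column of that block keeps $J$ sparse. Repeating this extends $J$ to a dependent sparse set of size $k(u-1)$, again contradicting the choice of $u$.

Now choose a nonzero $f$ with $fB=0$ whose first nonzero coordinate $a$ is as late as possible. By the first observation, $a\le k$. Delete the first $a-1$ rows of $B$. Every column still has positive height. The left kernel of the resulting matrix is spanned by $(f_a,\dots,f_h)$, since two independent kernel vectors would have a nonzero combination that starts later. As $f_a\ne0$, the first condition of Definition 1.8 holds. The second condition is inherited from $B$. ∎

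*Proof of Theorem 1.7.* Let $Q$ be the least power of $2$ with $Q\ge24000\,\rho\log2Q$, so that $Q\le C\rho\log2\rho$. Take all coefficients to be independent copies of $F_Q$.

Let $B_{s,u}$ be the event that $W_{s,u}$ contains a critical matrix of the form described in Lemma 5.2. There are $k\le2^{ku}$ choices of $a$, and $\binom{nu}{ku}\le(e\rho)^{ku}$ choices of columns. Theorem 1.10 and Example 4.1 give
$$\mathbb P(B_{s,u})\le\Big(\frac{1088e\,\rho\log2Q}{Q}\Big)^{ku}\le8^{-u}.$$

The event $B_{s,u}$ is mutually independent of the events whose time intervals are disjoint from $\{s,\dots,s+u-1\}$. At most $u+v-1\le uv$ intervals of length $v$ meet this interval. Assign $B_{s,u}$ the weight $4^{-u}$. Then
$$4^{-u}\prod_{v\ge1}(1-4^{-v})^{uv}\ge4^{-u}\Big(1-\sum_{v\ge1}v4^{-v}\Big)^u=\Big(\frac5{36}\Big)^u\ge8^{-u}.$$

By Lemma 2.2, for each $L$ the blocks $G_{s,t}$ with $t\le L$ can be filled with integers of absolute value less than $Q$ so that no $B_{s,u}$ with $s+u-1\le L$ occurs. These fillings form an infinite, finitely branching tree under restriction. König's lemma gives an infinite code for which no $B_{s,u}$ occurs. It has no deficient window by Lemma 5.2, so it is MDS by Lemma 5.1.

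For the lower bound, take an MDS code with coefficients in $\{-m,\dots,m\}$. Let $r$ be as in Lemma 4.4, and put $u=\lceil r/k\rceil$. Apply that lemma to the first $r$ rows and last $n$ columns of $W_{1,u}$. It gives a nonzero input, starting at some time $s\le u$, for which $y_u$ has at least $n/(2rm+2)$ zeros. The MDS property allows fewer than $ku\le kr$ zeros. Hence $\rho\le r(2rm+2)\le Cm(\log2m)^2$, which implies the lower bound. ∎

The **Catalan matroid** of rank $u$ has ground set $[2u]$, and its bases are the $u$-subsets $J$ with $\{1,3,\dots,2u-1\}\trianglelefteq J$. Up to relabeling and the removal of a loop and a coloop, these are the matroids studied by Ardila [A]. No single finite field represents all of them [A]. For $(k,n)=(1,2)$, any window that is not deficient represents one of them, so the proof above also gives the following.

**Corollary 5.3.** *There is an absolute constant $C$ such that every Catalan matroid is represented over $\mathbb Q$ by an integer matrix with entries of absolute value at most $C$.*

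Our constructions are probabilistic, and they use the independence of the entries, so they do not produce Toeplitz matrices. They also do not address Pudlák's question about small finite fields [P1], since a nonzero integer minor may vanish modulo a small prime. Corollary 1.4 shows that uniformly random entries cannot improve the exponent $2$ in Theorem 1.5, which leaves the following question.

**Open Problem 5.4.** Is $m(n)=n^{1+o(1)}$? Can a triangular totally nonsingular integer matrix with polynomially bounded entries be constructed in deterministic polynomial time?

## References

[A] F. Ardila. The Catalan matroid. *J. Combin. Theory Ser. A* 104 (2003), 49–62.

[AS] N. Alon and J. Spencer. *The Probabilistic Method*, 4th ed. Wiley, 2016.

[BH] S. Bhandari and P. Harsha. A note on the explicit constructions of tree codes over polylogarithmic-sized alphabet. arXiv:2002.08231.

[BVW] J. Bourgain, V. Vu and P. M. Wood. On the singularity probability of discrete random matrices. *J. Funct. Anal.* 258 (2010), 559–603.

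[CHS] G. Cohen, B. Haeupler and L. J. Schulman. Explicit binary tree codes with polylogarithmic size alphabet. *STOC* 2018.

[DO] S. Dittmer and R. Ostrovsky. Explicit O(1) tree code. arXiv:2611.35200.

[G] D. Gale. Optimal assignments in an ordered set: an application of matroid theory. *J. Combin. Theory* 4 (1968), 176–180.

[GRS] H. Gluesing-Luerssen, J. Rosenthal and R. Smarandache. Strongly-MDS convolutional codes. *IEEE Trans. Inform. Theory* 52 (2006), 584–598.

[GV] I. Gessel and G. Viennot. Binomial determinants, paths, and hook length formulae. *Adv. Math.* 58 (1985), 300–321.

[KKS] J. Kahn, J. Komlós and E. Szemerédi. On the probability that a random ±1-matrix is singular. *J. Amer. Math. Soc.* 8 (1995), 223–240.

[KL] S. R. Karingula and S. Lovett. Singularity of random integer matrices with large entries. arXiv:2010.12081.

[KS] S. Konyagin and B. Sudakov. An extremal problem for integer sparse recovery. *Linear Algebra Appl.* 586 (2020), 1–6.

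[P1] P. Pudlák. Linear tree codes and the problem of explicit constructions. *Linear Algebra Appl.* 490 (2016), 124–144.

[P2] P. Pudlák. On matrices potentially useful for tree codes. arXiv:2012.03013.

[S] L. J. Schulman. Coding for interactive communication. *IEEE Trans. Inform. Theory* 42 (1996), 1745–1756.

[TV] T. Tao and V. Vu. On the singularity probability of random Bernoulli matrices. *J. Amer. Math. Soc.* 20 (2007), 603–628.

[VWW] S. Vempala, R. Wang and D. Woodruff. The communication complexity of optimization. *SODA* 2020.

[W] H. Wang. Explicit asymptotically good linear tree codes with efficient decoding. arXiv:2612.00857.
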